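\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{example}[definition]{Example}
\newtheorem{observation}[definition]{Observation}
\newtheorem{open-question}[definition]{Open question}
\newcommand{\name}[1]{\textsc{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lag}{\underline{t}}

\title{Laziness and the replicator dynamics\\ in games of perfect information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cressman and Schlag proved that in generic games of perfect information the replicator dynamics converges to a Nash equilibrium. We show that this fails once payoffs may have ties, and that it fails robustly. From an open set of initial conditions, the replicator dynamics and the multiplicative weights algorithm spend all but a vanishing fraction of the time far from equilibrium. This happens in a two-player game with one coin toss, and in a four-player game without chance.

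Convergence is restored by laziness, in the sense of Kukushkin and of Le Roux and Pauly. If a choice is revised only to the extent that it is reached by the play, then in every finite game of perfect information almost every trajectory converges to a Nash equilibrium, exponentially fast. In particular the replicator dynamics converges from almost every behaviour profile if no player moves twice along a play.
\end{abstract}

\section{Introduction}

If a fully mixed trajectory of the replicator dynamics converges, its limit is a Nash equilibrium. The same is true of its discrete-time version, the multiplicative weights algorithm. In general these dynamics do not converge: they may spiral towards a cycle on the boundary of the strategy space \cite{GH}.

Games of perfect information are a classical exception. \name{Cressman} and \name{Schlag} \cite{CS} (see also \cite{Cressman}) proved convergence to a Nash equilibrium from every fully mixed profile, provided that the payoffs are generic. Hypotheses that exclude ties also appear in the convergence theorems for the best-response dynamics \cite{Xu} and for reinforcement learning \cite{LW,PX}. Such hypotheses are restrictive. They typically fail when three or more players care only about winning, since a loser is then indifferent as to who wins. To our knowledge, it has remained open whether the theorem of Cressman and Schlag holds without genericity.

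For dynamics over pure strategies, ties are well understood. \name{Kukushkin} \cite{Kukushkin} showed that better responses terminate if players alter their choices only along the new play, and \name{Dubey} and \name{Haimanko} \cite{DH} handled ties by a similar constraint in a model with conjectures. \name{Le Roux} and \name{Pauly} \cite{LP} call Kukushkin's restriction \emph{lazy}, and they isolate the reason why it works. A subgame that a player avoids is frozen. So the outcomes that she avoids obey a conservation law, which the other players cannot disturb.

In this article we answer the question above, and we adapt the lazy restriction to mixed strategies. The replicator dynamics is only half lazy. When a player avoids a subgame, the other players stop learning in it, but she herself does not. The difference turns out to be decisive:
\begin{itemize}
\item The replicator dynamics can stay far from all Nash equilibria on a set of times of density one, and it can do so for an open set of initial conditions (Theorem~\ref{thm:cycle}). Two players and one coin toss suffice, and so do four players without chance.
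\item The same holds for multiplicative weights, with any step size in $(0,1]$.
\item A fully lazy version of the dynamics converges to a Nash equilibrium from almost every initial condition, in every finite game of perfect information (Theorem~\ref{thm:lazy}). Ties and chance moves are allowed, and the convergence is exponentially fast.
\item If no player moves twice along a play, the two dynamics coincide, so the replicator dynamics converges almost everywhere (Corollary~\ref{cor:once}). Even then, ``almost'' cannot be dropped (Example~\ref{ex:null}).
\end{itemize}

Besides laziness we borrow three known ideas. Induction over subgames that evolve at their own speed is used in \cite{CS,Cressman}. Preservation of volume by replicator equations goes back to \cite{EA,Hofbauer}. Cycles whose phases grow geometrically are familiar from \cite{GH}. Unlike those cycles, ours is driven by mistakes whose probabilities tend to zero.

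The article is organized as follows. Section~\ref{sec:background} fixes the notation. Section~\ref{sec:definition} defines the lazy replicator dynamics and derives its conservation law, and Section~\ref{sec:convergence} proves that it converges. Section~\ref{sec:cycle}, which can be read independently of these two, shows that the usual dynamics does not. Section~\ref{sec:limits} discusses the limits of the results.

\section{Background and Notation}\label{sec:background}

A \emph{game} is a finite rooted tree with a real payoff for each player at each leaf. Each internal node is owned by a player or by chance, and chance uses fixed positive probabilities. The information is perfect. We write $u_a(s,p)$ for the expected payoff of Player $a$ when she uses the pure strategy $s$ and the others follow the mixed profile $p$.

\begin{definition}[Replicator dynamics and multiplicative weights]\label{def:rep}
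Start from a fully mixed profile $p(0)$, and require for every Player $a$ and all her pure strategies $s,s'$ that
\begin{equation}\label{eq:rep}
\frac{d}{dt}\log\frac{p_s(t)}{p_{s'}(t)}=u_a(s,p(\lag))-u_a(s',p(\lag)).
\end{equation}
With $\lag:=t$ this is the \emph{replicator dynamics}. With $\lag:=\eta\lfloor t/\eta\rfloor$ (and right derivatives), the profiles $p(0),p(\eta),p(2\eta),\dots$ are the iterates of \emph{multiplicative weights} with step size $\eta$.
\end{definition}

Strategies that differ only at nodes which they themselves preclude keep a constant ratio under (\ref{eq:rep}). Merging them commutes with the dynamics, so we may work with reduced strategies.

A \emph{behaviour profile} $x$ gives, for each node of a player, a probability $x_w$ to each of its children $w$. Given $x$, let $r(v)$ be the probability of reaching the node $v$. Let $Q_a(v)$ be the expected payoff of Player $a$ in the subgame at $v$, and let $B_a(v)$ be her payoff in that subgame if she responds optimally to the others. Thus $B_a(v)$ is a maximum of finitely many polynomials in $x$, and $x$ is a Nash equilibrium iff $Q_a=B_a$ at the root for all $a$.

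A set $E\subseteq[0,\infty)$ has \emph{density one} if the measure of $E\cap[0,T]$ is $T-o(T)$. A function \emph{converges exponentially} if its distance to its limit is $O(e^{-\lambda t})$ for some $\lambda>0$.

\section{Defining the lazy replicator dynamics}\label{sec:definition}

In a lazy improvement step, a player may aim at any outcome that she can obtain, but she changes only choices that lie on the play. Accordingly, we let a player evaluate a move by the best payoff that she can obtain after it, and we revise each node at a speed equal to the probability of reaching it.

\begin{definition}[Lazy replicator dynamics]
Each child $w$ of a node $v$ owned by a Player $a$ carries a \emph{score} $\theta_w\in\R$. The probabilities $x_w$ of the children of $v$ are proportional to $e^{\theta_w}$, and
\[\theta_w'=r(v)\,B_a(w).\]
\end{definition}

This vector field is bounded and Lipschitz. So it defines a flow for all real times, by bi-Lipschitz maps. ``Almost every'' refers to Lebesgue measure on the scores, or equivalently on the fully mixed behaviour profiles.

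\begin{observation}\label{obs:once}
If no player moves twice along a play, the replicator dynamics started at a behaviour profile coincides with the lazy replicator dynamics.
\end{observation}
\begin{proof}
At a node $v$ of Player $a$, neither $r(v)$ nor the values $B_a(w)=Q_a(w)$ of its children depend on her strategy. Up to a term independent of $s$, the payoff $u_a(s,x)$ is the sum of $r(v)Q_a(s(v))$ over her nodes $v$. So (\ref{eq:rep}) keeps her choices independent, and it moves their scores as required.
\end{proof}

Let the root have children $1,\dots,k$. Write $\varphi^j$ for the lazy flow of the $j$-th subgame, considered as a game of its own, and $y_j$ for its initial scores. Every reach probability in this subgame carries the factor $x_j$, which gives the following.

\begin{observation}[Avoided subgames are frozen]\label{obs:frozen}
At time $t$ the scores in the $j$-th subgame are $\varphi^j_{\tau_j(t)}(y_j)$, where $\tau_j(t):=\int_0^tx_j$. If Player $a$ owns the root and $f_j(\tau)$ denotes the value of $B_a(j)$ at $\varphi^j_\tau(y_j)$, then
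\begin{equation}\label{eq:root}
\tau_j'=x_j=\frac{e^{\theta_j}}{\sum_le^{\theta_l}},\qquad\theta_j'=f_j(\tau_j)\qquad(j=1,\dots,k).
\end{equation}
\end{observation}

So $f_j(\tau_j)$ is the payoff that $a$ avoids by not choosing $j$, and it moves only while she does choose $j$. The next lemma loosely resembles the conservation of avoided outcomes in \cite{LP}.

\begin{lemma}\label{lem:conservation}
Let $F_j(\tau):=\int_0^\tau f_j$. The flow of (\ref{eq:root}) on $\R^k\times\R^k$ preserves the quantity $\log\sum_je^{\theta_j}-\sum_jF_j(\tau_j)$, and it preserves Lebesgue measure.
\end{lemma}
\begin{proof}
Both terms of the difference have derivative $\sum_jx_jf_j(\tau_j)$. The vector field is Lipschitz, and it has divergence zero since $\tau'$ depends only on $\theta$ and $\theta'$ only on $\tau$.
\end{proof}

\section{Convergence of the lazy dynamics}\label{sec:convergence}

\begin{theorem}\label{thm:lazy}
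In every game, from almost every initial condition, the lazy replicator dynamics converges exponentially to a Nash equilibrium.
\end{theorem}

The proof is by induction on the tree. The only obstacle is a move that is abandoned although it is optimal in the limit. We shall see that this requires an exact balance in the conservation law. Lemma~\ref{lem:countable} below ensures that there are only countably many ways to strike that balance.

\begin{lemma}\label{lem:countable}
Fix a child $j$ and $g\in\R$. For almost every $y_j$, the function $\tau\mapsto\int_0^\tau(f_j-g)$ takes only countably many values on the set $\{\tau\mid f_j(\tau)=g\}$.
\end{lemma}
\begin{proof}
Let $y_j$ range over $\R^m$. The case $m=0$ is trivial. We have $B_a(j)-g=\max_sP_s$ for finitely many real-analytic functions $P_s$ on $\R^m$. Let $P$ be one that is not identically zero. Its zero set is covered by the smooth hypersurfaces $\{\partial^\alpha P=0,\ \nabla\partial^\alpha P\neq0\}$, hence by countably many compact pieces $\Sigma$ of hypersurfaces. For each $n$, the map $(\tau,y)\mapsto\varphi^j_{-\tau}(y)$ is Lipschitz from the $m$-dimensional set $[-n,n]\times\Sigma$ to $\R^m$. By the area formula \cite{EG}, almost every point has finitely many preimages.

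So for almost every $y_j$, the times $\tau$ at which some non-zero $P_s$ vanishes at $\varphi^j_\tau(y_j)$ form a countable closed set. On each complementary interval every $P_s$ has a constant sign along the trajectory, possibly zero. The same is then true of $f_j-g$. Hence the integral is constant on every such interval that meets $\{f_j=g\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lazy}]
We first prove by induction on the tree that $x(t)$ converges exponentially from almost every initial condition. This is clear for a leaf. If chance owns the root, it follows from Observation~\ref{obs:frozen} and the induction hypothesis. So let Player $a$ own the root. By the induction hypothesis we may assume that each subgame converges exponentially in its own time. Then each $f_j$ converges exponentially too.

\emph{The choice at the root converges.} Consider any solution of (\ref{eq:root}) with $\tau(0)\in[0,1]^k$. Let $\tau_j^*\le\infty$ be the limit of $\tau_j$, let $g_j$ be the limit of $f_j(\tau_j(t))$, and let $g:=\max_jg_j$. If $g_j<g$, then $x_j$ is exponentially small and $\tau_j^*$ is finite. We call such a child \emph{inferior}.

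Subtracting $g$ from all $f_j$ does not affect $x$ or $\tau$, so assume that $g=0$. For every $j$,
\[\int_0^\infty x_j|f_j(\tau_j)|\,dt=\int_{\tau_j(0)}^{\tau_j^*}|f_j|<\infty,\]
because either $\tau^*_j$ is finite or $f_j$ tends to $0$ exponentially. By Lemma~\ref{lem:conservation}, $Z:=\sum_je^{\theta_j}$ has a finite positive limit. So $(e^{\theta_j})'=Zx_jf_j(\tau_j)$ is integrable, and every $x_j$ converges.

Let $G\neq\emptyset$ be the set of children whose probability has a positive limit. For $j\in G$ the clock $\tau_j$ grows linearly, so $f_j(\infty)=0$ and $f_j(\tau_j(t))$ is exponentially small in $t$. Let $C$ be the set of \emph{critical} children, namely those with $g_j=0$ and $x_j\to0$. If $C$ is empty, then the choice at the root converges exponentially. So does the profile in each subgame, since its clock either grows linearly or converges exponentially.

\emph{Critical children force a balance.} Suppose that $C\ne\emptyset$. Put $x_G:=\sum_{j\in G}x_j$ and
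\[K(\tau,\theta):=\log x_G+\sum_{j\in C}F_j(\tau_j).\]
Along the solution,
\[K'=\sum_{j\in G}\frac{x_j}{x_G}f_j(\tau_j)-\sum_{j\notin C}x_jf_j(\tau_j).\]
Every child outside $C$ is in $G$ or is inferior, so $K'$ is exponentially small. Hence $K$ converges exponentially to $M:=\sum_{j\in C}F_j(\tau^*_j)$. On the other hand, for $j\in C$ we have $(\log x_j)'=f_j(\tau_j)-\sum_lx_lf_l(\tau_l)\to0$. So for all large integers $n$,
\begin{equation}\label{eq:thin}
|K(\tau(T),\theta(T))-M|\le e^{-2T/n}\quad\text{and}\quad x_j(T)\ge e^{-T/n}\qquad\text{for all }T\ge n\text{ and }j\in C.
\end{equation}

\emph{The balance has measure zero.} Fix a child $l$, and let $N$ be the Borel set of initial scores for which all subgames converge exponentially in their own time, $l\in G$ and $C\neq\emptyset$. It suffices to show that $N$ is null.

Fix $y_l$. This determines $g=f_l(\infty)$. Then fix the other $y_j$ outside the null sets given by Lemma~\ref{lem:countable} for this $g$, and normalize $g$ to $0$ as above. For $j\in C$, either $\tau_j^*=\infty$ or $f_j(\tau_j^*)=0$. So $M$ ranges over a countable set as $(\tau(0),\theta(0))$ varies.

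Now fix $G$, $C$, $M$, $n$ and some $j\in C$. Let $D$ be the set of initial points in $[0,1]^k\times[-n,n]^k$ that satisfy (\ref{eq:thin}). The image of $D$ at time $T$ lies in a cube of side $O(T)$. When the other coordinates are fixed, the condition $x_j\ge e^{-T/n}$ defines an interval for $\theta_j$, and on this interval $\partial K/\partial\theta_j=-x_j\le-e^{-T/n}$. So (\ref{eq:thin}) confines $\theta_j$ to an interval of length at most $2e^{-T/n}$. By Lemma~\ref{lem:conservation}, the measure of $D$ is $O(T^{2k-1}e^{-T/n})$ for all $T\geq n$. Thus $D$ is null.

There are countably many such sets $D$. By Fubini's theorem, the Borel set of triples $(\tau,\theta,y)$ with $\tau\in[0,1]^k$ and $(\theta,(\varphi^j_{\tau_j}(y_j))_j)\in N$ is null. So its section at some $\tau$ is null. The set $N$ is the image of this section under a Lipschitz map, so it is null as well. This completes the induction.

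\emph{The limit is a Nash equilibrium.} Evaluate everything at the limit profile. Let $v$ be a node of Player $a$ with $r(v)>0$. Every child $w$ of $v$ with $x_w>0$ maximizes $B_a(w)$, since otherwise its score would fall behind another one linearly in time. So $B_a(v)=\sum_wx_wB_a(w)$. At the nodes that $a$ does not own, this identity holds by definition. Induction from the leaves over the nodes with $r(v)>0$ gives $B_a(v)=Q_a(v)$ at all of them, including the root.
\end{proof}

Together with Observation~\ref{obs:once} this yields the following.

\begin{corollary}\label{cor:once}
If no player moves twice along a play, the replicator dynamics converges exponentially to a Nash equilibrium from almost every behaviour profile.
\end{corollary}

\section{Non-convergence of the replicator dynamics}\label{sec:cycle}

The previous proof suggests where to look for a counterexample. We need a subgame that a player abandons although it is optimal in the limit. To make this robust, she must revise her own choices inside that subgame while she avoids it.

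\subsection{Two games}

Let $\kappa>0$ be small. Both games begin with five nodes in a row. At each of them the owner either ends the game by the move listed below, or passes on. The players other than $a$ get $0$ at these five leaves.
\[
\begin{array}{|l|c|c|c|c|c|}
\hline
\text{move}&O_1&E_1&O_2&E_2&S\\\hline
\text{owner in }\Gamma_\kappa&a&b&a&b&a\\\hline
\text{owner in }\Gamma'_\kappa&a&c&a&c&a\\\hline
\text{payoff of }a&11&20/\kappa&-39&-10/\kappa&0\\\hline
\end{array}
\]

The game $\Gamma_\kappa$ has the players $(a,b)$. After five passes, a fair coin is tossed.
\begin{itemize}
\item On heads, $b$ chooses between the move $V$, with payoffs $(-54,-2)$, and a leaf $(0,0)$.
\item On tails, $b$ either plays $U$, with payoffs $(-18,-2)$, or lets $a$ choose one of two \emph{arms}.
\item In arm $1$, $b$ chooses between $Z_1$, with payoffs $(120,-8)$, and a leaf $(0,-4)$.
\item In arm $2$, $b$ chooses between $Z_2$, with payoffs $(64,0)$, and a leaf $(0,4)$.
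\end{itemize}

The game $\Gamma'_\kappa$ has the players $(a,b,c,d)$ and no chance. After five passes it continues as follows.
\begin{itemize}
\item Player $d$ either plays $U$, with payoffs $(-9,0,0,0)$, or passes to $b$.
\item Player $b$ either plays $V$, with payoffs $(-27,0,0,0)$, or lets $a$ choose one of two arms.
\item In arm $1$, $b$ chooses between $Z_1$, with payoffs $(60,-1,-2,-1)$, and a leaf $(0,1,-2,-1)$.
\item In arm $2$, $b$ chooses between $Z_2$, with payoffs $(32,-1,2,3)$, and a leaf $(0,1,2,3)$.
\end{itemize}

\begin{theorem}\label{thm:cycle}
For all sufficiently small $\kappa>0$, each of $\Gamma_\kappa$ and $\Gamma'_\kappa$ has a non-empty open set of fully mixed profiles with the following property. Start the replicator dynamics, or multiplicative weights with any step size $\eta\in(0,1]$, in this set. Then on a set of times $t$ of density one, Player $a$ can gain at least $1/2$ by deviating from $p(\lag)$.
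\end{theorem}

The gain from a best deviation is a continuous function that vanishes on the Nash equilibria. So at these times the profile is at a distance from all Nash equilibria that is bounded away from zero.

Let us describe the mechanism informally. Player $a$ nearly always plays $S$. What lies behind $S$ is then almost frozen for the others, so their mistakes $U,V,Z_1,Z_2$ survive there. These mistakes make one arm slightly better than $S$. Player $a$ tries it with a small probability until the others have learnt enough to make it worse than $S$. She retreats, and the arms freeze again. The arm that she has been avoiding is now better than $S$, and the process repeats.

Each attempt lowers the payoffs that she avoids, as in lazy improvement, but by geometrically decreasing amounts. The step that is not lazy is her change of arm during the retreat. Each attempt also shifts the probabilities of $E_1$ and $E_2$ by a constant factor, so that $O_1$ and $O_2$ take turns at being profitable deviations.

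\subsection{A model system}

Define
\[H_1(z):=\frac{60}z-27-9z^2,\quad H_2(z):=32z-27-9z^2,\quad A_1(z):=11-10z^2,\quad A_2(z):=10z^2-39.\]
We shall use the following values.
\begin{equation}\label{eq:values}
\begin{array}{|c|c|c|c|c|}
\hline
&H_1&H_2&A_1&A_2\\\hline
z=1&24&-4&1&-29\\\hline
z=2&-33&1&-29&1\\\hline
\end{array}
\end{equation}
Consider the system below, where $i\in\{1,2\}$ and the $e_l$ are error terms:
\begin{equation}\label{eq:model}
\begin{gathered}
(\log\xi_i)'=\varepsilon\,(H_i(z)+e_i),\qquad\sigma_i'=\xi_i\,(1+e_{i+2}),\qquad(\log\zeta_i)'=A_i(z)+e_{i+4},\\
\varepsilon:=\kappa\,e^{-\sigma_1-\sigma_2},\qquad z:=e^{\sigma_1-\sigma_2},\qquad\sigma_1(0)=\sigma_2(0)=0.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:model}
There is $\omega\in(0,10^{-3}]$ such that for every $\kappa\in(0,1)$ there is a non-empty open set $W\subseteq(0,\infty)^4$ with the following property. Let $(\xi_1,\xi_2,\zeta_1,\zeta_2)(0)\in W$, and let $e_1,\dots,e_6:[0,\infty)\to[-\omega,\omega]$ be measurable. Then the solution of (\ref{eq:model}) exists for all $t\ge0$ and satisfies
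\[0.98\le z\le2.02,\qquad\xi_i\le8\varepsilon,\qquad\zeta_i\le\kappa.\]
Moreover, $\max(A_1(z),A_2(z))\ge0.99$ on a set of times of density one.
\end{lemma}

\begin{proof}
Throughout, $\{i,j\}=\{1,2\}$. Put $q_i:=\xi_i/\varepsilon$, and let a dot denote the derivative in the \emph{slow time} $\int\varepsilon\,dt$. Then
\begin{equation}\label{eq:slow}
(\log q_i)^{\displaystyle\cdot}=H_i(z)+e_i+\dot\sigma_1+\dot\sigma_2,\qquad\dot\sigma_i=q_i(1+e_{i+2}),\qquad(\log z)^{\displaystyle\cdot}=\dot\sigma_1-\dot\sigma_2.
\end{equation}
These equations do not involve $\kappa$. We show that the solution alternates between \emph{pulses}, in which $q_i$ carries $z$ from near $i$ to near $j$, and \emph{rests}, in which $q_1$ and $q_2$ are both small.

\emph{Step 1: ideal pulses.} Suppose that there are no errors and that $q_j=0$. Let
\[\Phi_1(z):=\frac{3(z-1)(2-z)(3z+5)}{z^2},\qquad\Phi_2(z):=(z-1)(2-z)(7-3z),\]
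so that $\Phi_1'=H_1/z^2$ and $\Phi_2'=-H_2$. If $i=1$, then $z$ increases and $dq_1/dz=(H_1+q_1)/z$. If $i=2$, then $z$ decreases and $dq_2/dz=-(H_2+q_2)/z$. Starting from $q_i=\gamma$ and $z=z_0$, we obtain respectively
\begin{equation}\label{eq:pulse}
q_1=z\Big(\frac\gamma{z_0}+\Phi_1(z)-\Phi_1(z_0)\Big),\qquad q_2=\frac{\gamma z_0+\Phi_2(z)-\Phi_2(z_0)}z.
\end{equation}
Both $\Phi_i$ are positive on $(1,2)$ and have simple zeros at $1$ and $2$. For $z_0$ near $i$, let $g_i(z_0)$ be the solution near $j$ of $\Phi_i(z)=\Phi_i(z_0)$. Then
\[g_1'(1)=\frac{\Phi_1'(1)}{\Phi_1'(2)}=-\frac{32}{11},\qquad g_2'(2)=\frac{\Phi_2'(2)}{\Phi_2'(1)}=-\frac14.\]
Put $J_1:=[1-\alpha,1+\alpha]$ and $J_2:=[2-\frac72\alpha,2+\frac72\alpha]$. Since $\frac{32}{11}<\frac72<4$, for small $\alpha$ the map $g_i$ sends $J_i$ into the interior of $J_j$. Fix such an $\alpha$, so small that on $J_1$ and $J_2$ the functions $H_1,H_2,A_1,A_2$ are within $1/200$ of their values in (\ref{eq:values}). Then $J_1\cup J_2\subseteq[0.99,2.01]$. Fix $\beta>0$ such that both sets $g_i(J_i)$ are at distance at least $3\beta$ from the complement of $J_j$.

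On $[1,2]$ we have $z\Phi_1(z)\le6$ and $\Phi_2(z)/z\le1$. So by (\ref{eq:pulse}), if $\alpha$ was chosen small enough, we can fix $\gamma\le\min(\beta/10,10^{-3})$ such that the following holds for all $z_0\in J_i$. The ideal solution keeps $q_i\le7$, and it first reaches $q_i=\gamma/2$ at a point $z$ within $\beta$ of $g_i(z_0)$. Until then $|(\log z)^{\displaystyle\cdot}|\ge\gamma/2$, so this takes slow time at most $L:=(2\log3)/\gamma$.

\emph{Step 2: pulses.} Consider the region where $0.98\le z\le2.02$, $q_i\le8$ and $q_j\le1$. In it, $|(\log q_j)^{\displaystyle\cdot}|\le100$, and the equations (\ref{eq:slow}) for $(\log q_i,\log z)$ differ from the ideal ones by $O(\omega+q_j)$. The ideal trajectories of Step 1 stay in a compact subset of the interior of the range of $(\log q_i,\log z)$. By Gronwall's inequality we can therefore fix $\omega\le10^{-3}$ and a large $R$ with the following property.

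Suppose that at some time $q_i=\gamma$, $z\in J_i$ and $q_j\le e^{-R}$. Then after a slow time of at most $L$, namely that of the ideal pulse,
\begin{equation}\label{eq:end}
\gamma/4\le q_i\le\gamma,\qquad q_j<\gamma,\qquad z\text{ is at distance at least }\beta\text{ from the complement of }J_j.
\end{equation}
Meanwhile the solution stays in the region, $\log q_j$ varies by at most $100L$, and $\sigma_j$ grows by at most $\gamma$. We call this period a pulse of arm $i$.

\emph{Step 3: rests.} Start from (\ref{eq:end}). As long as $z\in J_j$ and $q_1,q_2\le\gamma$, the rates $(\log q_i)^{\displaystyle\cdot}$ and $(\log q_j)^{\displaystyle\cdot}$ are within $0.01$ of $H_i(j)\le-4$ and of $H_j(j)\ge1$ respectively. So $q_i$ falls and $q_j$ rises. The integral of $q_1+q_2$ over slow time is at most $\gamma/3.99+\gamma/0.99$. Hence $\sigma_1+\sigma_2$ grows by less than $2\gamma$, and $z$ moves by at most $5\gamma<\beta$. Thus $z$ stays in $J_j$ until $q_j$ reaches $\gamma$. We call this period a rest at $j$. If its slow duration $D$ is large, it ends with $q_i\le\gamma e^{-3.99D}\le e^{-R}$, and a pulse of arm $j$ follows.

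\emph{Step 4: durations.} We start with a rest at $1$. That is, we take $q_2(0)\in(\gamma/4,\gamma)$ and $q_1(0)\in(e^{-R'-1},e^{-R'})$ for a large $R'$, and we recall that $z(0)=1$. Let $D_k$ be the slow duration of rest number $k\ge0$, and suppose that this is a rest at $j$. What $\log q_i$ loses in this rest, it must regain in the next one, up to an error of at most $100L+\log4$. So
\[D_{k+1}=\frac{(|H_i(j)|\pm0.01)\,D_k+O(1)}{H_i(i)\pm0.01}.\]
The two ratios $|H_i(j)|/H_i(i)$ are $4$ and $33/24$. If $R'$ is large, then $D_0$ is large, and by induction
\[1.3\,D_k\le D_{k+1}\le4.1\,D_k.\]
So rests and pulses alternate forever.

Let $T_k$ be the real duration of rest $k$, and $P_k$ that of the following pulse. Since $T_k\ge D_k/\kappa$, the solution exists for all $t$, and the bounds on $z$ and $\xi_i$ follow. From the start of rest $k$ to the end of rest $k+1$, the sum $\sigma_1+\sigma_2$ grows by at most $\log(2.02/0.98)+6\gamma<\log2.1$. So $\varepsilon$ decreases by a factor of at most $2.1$, whence
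\[T_{k+1}\le9\,T_k\qquad\text{and}\qquad P_k\le\frac{2.1\,L}{D_k}\,T_k.\]
In particular $P_k\le T_k/100$ if $R'$ is large, and $P_k/T_k\to0$. Therefore the rests form a set of density one. In a rest at $j$ we have $A_j(z)\ge0.99$.

\emph{Step 5: the variables $\zeta_i$.} At all times $(\log\zeta_i)'\le2$, and in a rest at $j\neq i$ we have $(\log\zeta_i)'\le-28$. If rest $k$ is at $j$, then from its start to the start of rest $k+2$ the change of $\log\zeta_i$ is at most
\[-28\,T_k+2(P_k+T_{k+1}+P_{k+1})\le(-28+18.2)\,T_k<0,\]
and the change up to any intermediate time is not positive either. So $\log\zeta_i\le\log\zeta_i(0)+2(T_0+P_0)$ at all times. For fixed $\kappa$ and $R'$, the time $T_0+P_0$ is bounded uniformly over our initial conditions and over the errors. It remains to take $\zeta_1(0)$ and $\zeta_2(0)$ small enough. All conditions on the initial values are open, and they define $W$.
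\end{proof}

\subsection{From the model to the games}

\begin{proof}[Proof of Theorem~\ref{thm:cycle}]
In both games Player $a$ has five reduced strategies: $O_1$, $O_2$, $S$, and the arms $1$ and $2$. Put $\xi_i:=p_i/p_S$ and $\zeta_i:=p_{O_i}/p_S$. We identify a reduced strategy of another player with the set of named moves that it makes, so that $\emptyset$ makes none. In $\Gamma_\kappa$, for instance, $b$ has the strategies $\{E_1\}$, $\{E_2\}$, and the subsets of $\{U,V,Z_1,Z_2\}$ that do not combine $U$ with a $Z_i$.

Let $\sigma_i(0):=0$. In $\Gamma_\kappa$ let $\sigma_i':=p_i(\lag)$. In $\Gamma'_\kappa$ let $\sigma_i'$ be the probability under $p(\lag)$ that $a$ plays arm $i$ and that both $c$ and $d$ play $\emptyset$. Define $\varepsilon$ and $z$ as in (\ref{eq:model}). To each named move $X$ of the other players we attach two numbers $\lambda_1(X),\lambda_2(X)$ and a weight $m(X):=\kappa\exp(\lambda_1(X)\sigma_1+\lambda_2(X)\sigma_2)$:
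\[
\begin{array}{|c|c|c|c|c|c|}
\hline
X&E_1,E_2&U&V&Z_1&Z_2\\\hline
(\lambda_1,\lambda_2)&(2,-2)&(1,-3)&(-1,-1)&(-2,0)&(0,-2)\\\hline
m(X)&\kappa z^2&\varepsilon z^2&\varepsilon&\varepsilon/z&\varepsilon z\\\hline
\end{array}
\]
In both games $\lambda_i(X)$ is what the owner of $X$ gains by making this move, if $a$ plays arm $i$ and any further players play $\emptyset$.

Our open set consists of the profiles such that $(\xi_1,\xi_2,\zeta_1,\zeta_2)\in W$ and such that, for every strategy $s$ of every other player, $p_s/p_\emptyset$ lies strictly between $e^{-\kappa}\kappa^{|s|}$ and $e^\kappa\kappa^{|s|}$. Let $t^*\in(0,\infty]$ be the supremum of the times up to which
\begin{equation}\label{eq:box}
\tfrac12\le z\le3,\qquad\xi_i\le10\varepsilon,\qquad\zeta_i\le2\kappa.
\end{equation}
Below we consider times $t<t^*$, and all constants implicit in $O(\cdot)$ are absolute. Note that $\varepsilon\le\kappa$ and $p_S=1-O(\kappa)$. Between $\lag$ and $t$, the quantities $\varepsilon$ and $z$ change by factors $1+O(\varepsilon)$, because $\sigma_i'=O(\varepsilon)$ and $t-\lag\le1$.

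We claim that for every strategy $s$ of every player other than $a$,
\begin{equation}\label{eq:weights}
\frac{p_s}{p_\emptyset}=(1+O(\kappa))\prod_{X\in s}m(X).
\end{equation}
For Player $b$, in either game, the right-hand side of (\ref{eq:rep}) for the pair $(s,\emptyset)$ is exactly $\sum_{X\in s}(\lambda_1(X)\sigma_1'+\lambda_2(X)\sigma_2')$. Integrating gives (\ref{eq:weights}).

For Players $c$ and $d$ in $\Gamma'_\kappa$, let $w:=1-p_\emptyset$. Take $(\lambda_1,\lambda_2)=(2,-2)$ for $c$ and $(1,-3)$ for $d$. The strategies $\{E_1\}$ and $\{E_2\}$ both give $c$ the payoff $0$, so their ratio is constant. For either player, (\ref{eq:rep}) therefore yields
\[(\log w)'=(\lambda_1\sigma_1'+\lambda_2\sigma_2')\,\big(1-p_{\{V\}}(\lag)\big)\,\frac{1-w(t)}{1-w(\lag)}.\]
We have $p_{\{V\}}=O(\varepsilon)$ by the claim for $b$. The last fraction is $1+O(\varepsilon)$, since $\log\frac w{1-w}$ moves at speed at most $3(p_1(\lag)+p_2(\lag))$. So $\log w$ differs from $\log w(0)+\lambda_1\sigma_1+\lambda_2\sigma_2$ by
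\[O\Big(\int\varepsilon\,d(\sigma_1+\sigma_2)\Big)=O(\kappa).\]
This gives $w=O(\kappa)$, and (\ref{eq:weights}) follows.

By (\ref{eq:weights}), each other player uses $\emptyset$ with probability $1-O(\kappa)$, and uses a strategy with two or more named moves with probability $O(\varepsilon^2)$. The payoffs of $a$ are therefore, in both games,
\[u_a(O_1)=11,\qquad u_a(O_2)=20z^2-39+O(\kappa),\qquad u_a(S)=10z^2+O(\kappa),\]
and
\begin{align*}
u_a(1)-u_a(S)&=60\,m(Z_1)-27\,m(V)-9\,m(U)+O(\kappa\varepsilon)=\varepsilon\,(H_1(z)+O(\kappa)),\\
u_a(2)-u_a(S)&=32\,m(Z_2)-27\,m(V)-9\,m(U)+O(\kappa\varepsilon)=\varepsilon\,(H_2(z)+O(\kappa)).
\end{align*}
In particular $u_a(O_i)-u_a(S)=A_i(z)+O(\kappa)$. These estimates remain valid when the payoffs are evaluated at $\lag$, and $\varepsilon$ and $z$ at $t$. They also show that $\xi_i(\lag)=\xi_i(t)(1+O(\varepsilon))$, so that $\sigma_i'=\xi_i(1+O(\kappa))$.

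Hence (\ref{eq:model}) holds on $[0,t^*)$ with errors $O(\kappa)$. For small $\kappa$ these errors are at most $\omega$. Extend them by $0$ after $t^*$, and apply Lemma~\ref{lem:model}. Its bounds are strictly stronger than (\ref{eq:box}), so $t^*=\infty$ by continuity.

Finally, the payoff of $a$ under $p(\lag)$ is $u_a(S)+O(\kappa)$. On a set of times of density one, one of $O_1$ and $O_2$ gives her at least $u_a(S)+0.99-O(\kappa)$. For small $\kappa$ the difference exceeds $1/2$.
\end{proof}

\section{Limits of the results}\label{sec:limits}

The exceptional set in Theorem~\ref{thm:lazy} and Corollary~\ref{cor:once} cannot be removed, even if we ask only for convergence without a rate.

\begin{example}\label{ex:null}
There is a game without chance, in which each player owns a single node, and in which some fully mixed trajectory does not converge.
\end{example}
\begin{proof}
Player $1$ ends the game, with probability $w$, or passes to Player $2$, who goes left, with probability $p$, or right. On the left, Player $3$ errs with probability $q$, and the game ends. On the right, Player $4$ enters with probability $x$, and otherwise ends the game. After an entry, Player $5$ errs with probability $y$, and the game ends. Payoffs are the sums of the following contributions.
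\begin{itemize}
\item Going left gives $+1$ to Player $1$.
\item An error of Player $3$ gives $+1$ to Player $2$ and $-1$ to Player $3$.
\item Entering gives $-1$ to Player $1$ and $+2$ to Player $2$.
\item An error of Player $5$ gives $-1$ to Players $4$ and $5$.
\end{itemize}
Write $\ell(p):=\log\frac p{1-p}$. In the time of the subgame of Player $2$,
\[\ell(p)'=q-2x,\quad\ell(q)'=-p,\quad\ell(x)'=-(1-p)y,\quad\ell(y)'=-(1-p)x,\quad(\log w)'=\ell(q)'-\ell(y)'.\]
Start with $x=y$; this equality is preserved. Put $P:=p/x$ and $Q:=q/x$, and let a dot denote the derivative in the time $s:=\int x$. While $P$ and $Q$ are bounded,
\[(\log P)^{\displaystyle\cdot}=Q-1+O(x),\qquad(\log Q)^{\displaystyle\cdot}=1-P+O(x),\qquad(\log x)^{\displaystyle\cdot}=-1+O(x).\]
So the Lotka--Volterra function $I:=P-\log P+Q-\log Q$ satisfies $\dot I=O(x)$. Take $P(0)=1$, $Q(0)=2$ and $x(0)$ small. Then $x\le x(0)e^{-s/2}$, and $I$ stays in $[2.2,2.4]$ and converges. If $Q$ converged, so would $P$, and the limit would be $(1,1)$, where $I=2$. So $Q$ does not converge as $s\to\infty$.

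By the last equation of the system, $w$ is a constant multiple of $Q(1-x)/(1-q)$. If $w(0)$ is small, then $w\le1/2$ throughout, so the time of the subgame tends to infinity. So does $s$, since $x$ is bounded away from $0$ while $s$ is bounded. Hence $w$ does not converge.
\end{proof}

Theorem~\ref{thm:cycle} uses either a coin or more than two players. They serve to give the mistakes $U$ and $V$ different ratios $\lambda_1:\lambda_2$. We have not settled the remaining small cases.

\begin{open-question}
In games of perfect information without chance and with two or three players, does the replicator dynamics converge to a Nash equilibrium from almost every initial condition?
\end{open-question}

\end{document}
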